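# An exact criterion for convolution-like maps to give lattice homomorphisms, and non-regular convolutors on every infinite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dales and de Jeu gave sufficient conditions for a convolution-like bilinear map, on a closed subsemigroup of a locally compact group, to induce a lattice homomorphism into the regular operators. We replace their hypotheses on the spaces by one condition that is necessary and sufficient for this to hold for all such maps. No group, associativity or Dedekind completeness is needed. As a consequence, the left regular representation of the measure algebra of a locally compact semigroup is a lattice homomorphism exactly when the semigroup is right cancellative. We also answer a question of Dales and de Jeu: for every infinite locally compact group $G$ and $1<p<\infty$, some bounded operator on $L^p(G)$ commutes with right translations and is not regular.

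## 1. Introduction

For a locally compact Hausdorff space $A$, let $\mathcal R(A)=C_c(A,\mathbb R)^\sim$ be the Dedekind complete vector lattice of real Radon measures. A *Banach lattice on $A$* is a vector sublattice of $\mathcal R(A)$ with a complete lattice norm. An element $x$ has *separated support* if $\operatorname{supp}x^+\cap\operatorname{supp}x^-=\emptyset$. Given a bilinear map $\star$, we write $\pi_xy=x\star y$. The symbol $L_r$ denotes regular operators.

### 1.1 Known results

Arendt [A] proved that convolution gives a lattice homomorphism $M(G)\to L_r(L^p(G))$ if $p=1$, or if $1<p<\infty$ and $G$ is amenable. Dales and de Jeu removed amenability by means of the following theorem. To my knowledge it is the most general result of its kind so far.

**Theorem** ([DJ, Theorem 10.3]). *Let $S$ be a closed subsemigroup of a locally compact group. Let $X,Y,Z$ be Banach lattices on $S$, with $Z$ Dedekind complete, and let $\star:X\times Y\to Z$ be positive and bilinear. Assume:*

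- (H1) *$\operatorname{supp}(x\star y)\subseteq\operatorname{supp}x\cdot\operatorname{supp}y$ for compactly supported $x,y\ge0$;*
- (H2) *the elements with compact, separated support are dense in $X$;*
- (H3) *the compactly supported elements of $Y_+$ are dense in $Y_+$;*
- (H4) *$1_Ey\in Y$ whenever $y\in Y_+$ has compact support and $E$ is Borel.*

*Then $\pi:X\to L_r(Y,Z)$ is a lattice homomorphism.*

They prove a variant for discrete cancellative semigroups in [DJ, Theorem 10.4].

Let $CV_p(G)$ be the algebra of bounded operators on complex $L^p(G)$ that commute with right translations. Using [CF], they also show that $CV_p(G)$ contains non-regular operators when $1<p<\infty$ and $G$ is infinite and amenable [DJ, Theorem 12.3]. They ask whether amenability is needed. Arhancet and Kriegler [AK, Theorem 7.15] obtain convolutors that are not even norm limits of regular operators, for unimodular amenable groups with an infinite abelian subgroup.

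### 1.2 New results

Let $A,B,C$ be locally compact Hausdorff spaces, and let $(a,b)\mapsto ab$ be **any** map $A\times B\to C$. Let $X$ and $Y$ be Banach lattices on $A$ and $B$. Put
$$\sigma(x,y)=\overline{\operatorname{supp}x\cdot\operatorname{supp}y}.$$
A positive bilinear map $\star:X\times Y\to\mathcal R(C)$ is *convolution-like* if $\operatorname{supp}(x\star y)\subseteq\sigma(x,y)$ for all $x,y\ge0$.

Let $x_1,x_2\in X_+$ and $y\in Y_+$, and let $Q\subseteq C$ be compact. A *separation of $(x_1,x_2,y)$ over $Q$* is a finite family $(u_j,v_j,y_j)$ in $X_+\times X_+\times Y_+$ such that
$$u_j\le x_1,\qquad v_j\le x_2,\qquad \sum_jy_j=y,\qquad \sigma(u_j,y_j)\cap\sigma(v_j,y_j)\cap Q=\emptyset .$$
Its *error* is the tensor $\mathbf e=\sum_jr_j\otimes y_j$, where $r_j=x_1+x_2-u_j-v_j$.

For a bilinear form $\varphi$, write $\varphi(\mathbf e)=\sum_j\varphi(r_j,y_j)$. Let $\|\mathbf e\|$ be the supremum of $\varphi(\mathbf e)$ over positive bilinear forms of norm at most $1$. This is Fremlin's projective norm [F2]. We call $(X,Y)$ *separating* if $\inf\|\mathbf e\|=0$ for all disjoint $x_1,x_2\in X_+$, all $y\in Y_+$ and all compact $Q$.

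**Theorem A.** *The following are equivalent.*

1. *For every convolution-like map, $\pi:X\to L_r(Y,\mathcal R(C))$ is a lattice homomorphism.*
2. *The pair $(X,Y)$ is separating.*

*Suppose these hold, and let $Z$ be any vector sublattice of $\mathcal R(C)$ containing the values of a convolution-like map. Then the modulus of $\pi_x$ exists in $L_r(Y,Z)$ and equals $\pi_{|x|}$. Here $Z$ need be neither normed nor Dedekind complete.*

The criterion is easy to verify well beyond the setting of [DJ].

**Theorem B.** *Suppose that $(a,b)\mapsto ab$ is continuous and that $X$ satisfies* (H2). *Let $B_0=\{b\in B: a\mapsto ab\text{ is injective}\}$. Then $(X,Y)$ is separating in each of the following cases.*

1. *For every cover of $B_0$ by open subsets of $B$, the finite sums of elements of $Y_+$, each compactly supported in some member of the cover, are dense in $Y_+$.*
2. *$A=B=C=S$ is a closed subsemigroup of a locally compact group, and $Y$ is stable under multiplication either by $C_c(S)$ or by indicators of relatively compact Borel sets.*

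Case 1 contains the theorem of Dales and de Jeu (see §3). It also allows products that are cancellative only almost everywhere: it holds for $Y=L^p(\nu)$, $p<\infty$, whenever $\nu$ is a $\sigma$-finite regular Borel measure concentrated on $B_0$. Matrix multiplication and essentially free group actions are examples. Case 2 makes no density assumption on $Y$, and covers $L^\infty(G)$, $C_b(G)$ and $C_0(G)$.

**Corollary C.** *Let $S$ be a locally compact semigroup with jointly continuous multiplication. The left regular representation $M(S)\to L_r(M(S))$ is a lattice homomorphism if and only if $ab=a'b$ implies $a=a'$.*

Finally, we answer the question on amenability.

**Theorem D.** *Let $G$ be any infinite locally compact group and let $1<p<\infty$. Then $CV_p(G)$ contains an operator that is not regular.*

The difficult groups here are discrete groups whose finite and abelian subgroups have bounded order, such as Tarski monsters.

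## 2. Proof of Theorem A

We use only the following properties of $\sigma$, for positive arguments:

- $\sigma(x,y)$ is closed, and $\sigma(0,y)=\emptyset$;
- $\sigma(x+x',y)=\sigma(x,y)\cup\sigma(x',y)$;
- $\sigma(x,y)\subseteq\sigma(x',y')$ if $x\le tx'$ and $y\le ty'$ for some $t>0$.

### 2.1 Sufficiency

The next lemma refines the disjoint-support argument of [DJ]. It uses no norms. For $f\in C_c(C)_+$, put $\varphi_f(x,y)=\langle x\star y,f\rangle$.

**Lemma 1.** *Let $\star$ be convolution-like, let $x\in X$, and let $V:Y\to\mathcal R(C)$ be linear with $V\ge\pm\pi_x$. If $\mathbf e$ is the error of a separation of $(x^+,x^-,y)$ over $\operatorname{supp}f$, then*
$$\langle Vy,f\rangle\ge\langle\pi_{|x|}y,f\rangle-2\varphi_f(\mathbf e).$$

*Proof.* Put $\alpha_j=u_j\star y_j$ and $\beta_j=v_j\star y_j$. Since $|x-(u_j-v_j)|\le r_j$,
$$Vy_j\ge|x\star y_j|\ge|\alpha_j-\beta_j|-r_j\star y_j=|x|\star y_j-2(\alpha_j\wedge\beta_j)-2r_j\star y_j .$$
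The support of $\alpha_j\wedge\beta_j$ lies in $\sigma(u_j,y_j)\cap\sigma(v_j,y_j)$, so it misses $\operatorname{supp}f$. Pair with $f$ and sum over $j$. ∎

Positive bilinear forms on Banach lattices are bounded, so $\varphi_f(\mathbf e)\le\|\varphi_f\|\|\mathbf e\|$. If $(X,Y)$ is separating, Lemma 1 therefore shows that every upper bound of $\pm\pi_x$ dominates $\pi_{|x|}$. Since $\pi_{|x|}$ is itself an upper bound, this proves (2)⇒(1) and the last assertion of the theorem.

### 2.2 Necessity

Suppose that $\inf\|\mathbf e\|>0$ for some disjoint $x_1,x_2$ and some $y,Q$. Then $x_1,x_2,y$ are non-zero. We construct a convolution-like map with $\pi_{x_1}=\pi_{x_2}\ne0$, which contradicts (1). The argument is a duality in the spirit of Strassen's theorem on marginals [Str].

**Step 1: a form that detects every error.** The errors form a convex set: concatenate two separations after multiplying their $y_j$ by $t$ and $1-t$. The positive forms of norm at most $1$ form a convex set that is compact under pointwise convergence. By the minimax theorem, there are a positive form $\varphi$ and $\delta>0$ such that $\varphi(\mathbf e)\ge\delta$ for every error $\mathbf e$.

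By Kakutani's theorem, identify the principal ideals generated by $x_1+x_2$ in $X$ and by $y$ in $Y$ with $C(\Omega)$ and $C(\Lambda)$. Here $\Omega,\Lambda$ are compact, and the generators become the constant $1$. Then $x_1,x_2$ are the indicators of complementary clopen sets $\Omega_1,\Omega_2$. A positive bilinear form on $C(\Omega)\times C(\Lambda)$ is given by a positive Radon measure on $\Omega\times\Lambda$ [F1]. Let $\nu$ be the measure representing $\varphi$.

Let $\Gamma$ be the set of $(\omega_1,\omega_2,\eta,c)\in\Omega_1\times\Omega_2\times\Lambda\times Q$ such that, for all $u\in C(\Omega)_+$ and $w\in C(\Lambda)_+$,
$$(u(\omega_1)+u(\omega_2))\,w(\eta)>0\ \Longrightarrow\ c\in\sigma(u,w).$$
Its complement is open, so $\Gamma$ is compact. For $g\in C(\Omega\times\Lambda)$, define $Jg\in C(\Gamma)$ by
$$Jg(\omega_1,\omega_2,\eta,c)=g(\omega_1,\eta)+g(\omega_2,\eta).$$

**Step 2: if $g\ge0$ and $Jg\ge1$ on $\Gamma$, then $\int g\,d\nu\ge\delta/6$.**

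Fix $\eta\in\Lambda$, and put $F_i=\{\omega\in\Omega_i:g(\omega,\eta)\le1/3\}$. Consider the triples $(u,v,w)$ with
$$0\le u\le x_1,\quad u|_{F_1}=1,\qquad 0\le v\le x_2,\quad v|_{F_2}=1,\qquad 0\le w\le y,\quad w(\eta)>0 .$$
They form a non-empty, downward directed family. We claim that one of them satisfies
$$\sigma(u,w)\cap\sigma(v,w)\cap Q=\emptyset. \tag{2.1}$$

Otherwise, by compactness, some point $c$ lies in all these sets. Then there is $\omega_1\in F_1$ such that $c\in\sigma(u,w)$ for all positive $u,w$ with $u(\omega_1)w(\eta)>0$. Indeed, if there were none, compactness of $F_1$ would give finitely many positive pairs $(u_k,w_k)$ with $c\notin\sigma(u_k,w_k)$, $w_k(\eta)>0$, and $\sum u_k>0$ on $F_1$. For large $t$, put
$$u=x_1\wedge t\sum_k u_k,\qquad w=y\wedge\bigwedge_kw_k .$$
Then $(u,x_2,w)$ belongs to the family and $c\notin\sigma(u,w)$, a contradiction. (If $F_1=\emptyset$, use $u=0$ and $w=y$.)

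In the same way we find $\omega_2\in F_2$. Thus $(\omega_1,\omega_2,\eta,c)\in\Gamma$, although $Jg\le2/3$ at this point. This proves the claim.

For each $\eta$, choose a triple $(u_\eta,v_\eta,w_\eta)$ satisfying (2.1), and put
$$O_\eta=\{\eta':w_\eta(\eta')>0,\ \|g(\cdot,\eta')-g(\cdot,\eta)\|_\infty<1/6\}.$$
Take a finite partition of unity $(y_j)$ on $\Lambda$ such that $y_j$ vanishes outside a compact subset of some $O_{\eta_j}$. Then $y_j$ is at most a multiple of $w_{\eta_j}$, so $(u_{\eta_j},v_{\eta_j},y_j)$ is a separation.

The function $r_j$ takes values in $[0,1]$ and vanishes where $g(\cdot,\eta_j)\le1/3$. Hence
$$r_j(\omega)y_j(\eta')\le6g(\omega,\eta')y_j(\eta')\quad\text{for all }\omega,\eta'.$$
Summing and integrating gives $\delta\le6\int g\,d\nu$.

**Step 3: construction of the map.** Step 2 with $g=0$ shows that $\Gamma\neq\emptyset$. On $C(\Gamma)$ define the sublinear functional
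$$P(F)=\inf\Big\{\int g\,d\nu:\ g\ge0,\ Jg\ge F\Big\}.$$
By Hahn–Banach there is a linear functional $\theta\le P$ with $\theta(1)=P(1)\ge\delta/6$. Since $P(F)=0$ for $F\le0$, $\theta$ is a positive measure. Moreover, $\theta(Jg)\le\int g\,d\nu$ for $g\ge0$.

For $u\in C(\Omega)$ and $w\in C(\Lambda)$, define
$$\langle u\star w,f\rangle=\int_\Gamma(u(\omega_1)+u(\omega_2))\,w(\eta)\,f(c)\,d\theta\qquad(f\in C_c(C)).$$
For $u,w\ge0$, this is a positive measure supported in $\sigma(u,w)$, of mass at most $\varphi(u,w)$. For $x\in X_+$ and $z\in Y_+$, put
$$x\star z=\sup\{u\star w:\ u\in C(\Omega),\ w\in C(\Lambda),\ 0\le u\le x,\ 0\le w\le z\}.$$
This set is upward directed, and its members have mass at most $\varphi(x,z)$ and support in $\sigma(x,z)$. So the supremum exists and is supported in $\sigma(x,z)$.

By the Riesz decomposition property, $\star$ is additive in each variable. It therefore extends to a convolution-like map on $X\times Y$. By construction $x_1\star z=x_2\star z$ for all $z$, and $x_1\star y$ has mass $\theta(1)>0$. ∎

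## 3. Theorem B and its consequences

*Proof of Theorem B.* Fix disjoint $x_1,x_2\ge0$, and fix $y$, $Q$ and $\varepsilon>0$. Choose $x'$ with compact, separated support and $\|x'-(x_1-x_2)\|<\varepsilon$. Put $u=x'^+\wedge x_1$ and $v=x'^-\wedge x_2$. Then $\|x_1+x_2-u-v\|\le2\varepsilon$, and $K=\operatorname{supp}u$ and $L=\operatorname{supp}v$ are disjoint compact sets.

For $b\in B_0$, the compact sets $Kb$ and $Lb$ are disjoint. By continuity and compactness, $b$ has an open neighbourhood $W_b$ with $KW_b\cap LW_b=\emptyset$. Call $z\in Y_+$ *thin* if it has compact support in some $W_b$. In that case $\sigma(u,z)\cap\sigma(v,z)=\emptyset$.

*Case 1.* Choose a finite sum $s$ of thin elements with $\|y-s\|<\varepsilon$. By Riesz decomposition, $s\wedge y=\sum y_j$ with each $y_j$ thin. The triples $(u,v,y_j)$, together with $(0,0,y-s\wedge y)$, form a separation with
$$\|\mathbf e\|\le2\varepsilon\|y\|+\varepsilon\|x_1+x_2\|.$$

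*Case 2.* Here $B_0=S$, and $D=S\cap K^{-1}Q$ is compact. Choose finitely many functions $g_j\ge0$, each compactly supported in some $W_b$, such that $\sum g_j\le1$ with equality on a neighbourhood of $D$. Take them continuous or take them to be indicators, according to the hypothesis on $Y$.

Each $y_j=g_jy$ is thin, and the support of $y_0=y-\sum y_j$ misses $D$. The set $K\cdot\operatorname{supp}y_0$ is closed, being the product of a compact and a closed subset of a group, and it misses $Q$. So the triples $(u,v,y_j)$, including $j=0$, form a separation with $\|\mathbf e\|\le2\varepsilon\|y\|$. ∎

**Recovering the results of [DJ].** Assume (H1)–(H4). Clearly (H3) and (H4) imply the hypothesis of case 1. Given $x,y\ge0$, take compactly supported $x_n\to x$ and $y_n\to y$, and replace them by $x_n^+\wedge x$ and $y_n^+\wedge y$. By (H1) and continuity of the forms $\varphi_f$, the map $\star$ is convolution-like. So Theorems A and B contain [DJ, Theorem 10.3].

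In the discrete setting of [DJ, Theorem 10.4], the proof of case 1 works with $u=x_1$, $v=x_2$ and point masses as the thin elements. Only right cancellation is used.

*Proof of Corollary C.* The space $M(S)$ satisfies (H2)–(H4) by [DJ, Theorem 7.9], which holds on any locally compact space. Convolution of measures is convolution-like. If $S$ is right cancellative, then $B_0=S$, and Theorems A and B apply.

Conversely, suppose that $ab=a'b$ with $a\ne a'$, and put $x=\delta_a-\delta_{a'}$. Since $\delta_b$ is an atom of $M(S)$, the Riesz–Kantorovich formula gives $|\pi_x|\delta_b=|x*\delta_b|=0$. But $\pi_{|x|}\delta_b=2\delta_{ab}$. ∎

**A non-separating pair.** Take $X=L^\infty(\mathbb T)$ and $Y=M(\mathbb T)$. Let $\psi(x)$ be an ultrafilter limit of the averages of $x$ over shrinking symmetric arcs about $1$. Then $x\star y=\psi(x)y$ is convolution-like. The indicators of the upper and lower half-circles give the same non-zero operator, so $(X,Y)$ is not separating.

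For order continuous maps, such as ordinary convolution, this obstruction disappears and no norms are needed.

**Proposition 2.** *Suppose that $(a,b)\mapsto ab$ is continuous and $B_0=B$. Let $X\subseteq\mathcal R(A)$ and $Y\subseteq\mathcal R(B)$ be arbitrary order ideals. If $\star$ is convolution-like and separately order continuous, then $|\pi_x|=\pi_{|x|}$ for all $x\in X$.*

*Proof.* Fix $x$, $y\ge0$, $f\ge0$ and $\varepsilon>0$. The restrictions of a positive Radon measure to compact sets increase to it. Restrict $x$ to a large compact set, and apply the Hahn decomposition and inner regularity. By order continuity, this gives restrictions $u\le x^+$ and $v\le x^-$ to disjoint compact sets with $\varphi_f(|x|-u-v,y)<\varepsilon$.

Likewise, choose a compactly supported restriction $y'$ of $y$ with $\varphi_f(|x|,y-y')<\varepsilon$, and cut $y'$ into thin Borel pieces. As in case 1, we obtain a separation with $\varphi_f(\mathbf e)<2\varepsilon$. Apply Lemma 1. ∎

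## 4. Proof of Theorem D

The notation in this section is independent of that above. Let $\mathbb C[G]$ denote the finitely supported complex measures. For a finite set $E$, write $1_E=\sum_{g\in E}\delta_g$. Let $\lambda(f)$ be left convolution by $f$ on $L^p(G)$.

Suppose that every element of $CV_p(G)$ is regular. Then $CV_p(G)$ is complete for both the operator norm and the larger regular norm, so the two norms are equivalent. By [DJ, Theorem 11.2], $|\lambda(f)|=\lambda(|f|)$. Hence there is $\kappa$ such that
$$\|\lambda(|f|)\|\le\kappa\|\lambda(f)\|\qquad(f\in\mathbb C[G]). \tag{U}$$
We show that (U) is impossible. Taking transposes, we may assume $1<p\le2$. Put $K=18\kappa$.

The plan is to find a finite set whose $n$-fold products are mostly distinct and which carries signs of Rudin–Shapiro type. Rudin–Shapiro measures on groups were used by Cowling and Fournier [CF]. We need a matrix version that can also enforce parity checks.

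### 4.1 Flat matrices

Consider words $w=(w_1,\dots,w_d)$. At each position the alphabet is either $\{0,1\}$ (a *bit*) or $\mathbb F_3$ (a *trit*). Let $\mathcal W$ be the set of all such words. Given elements $x_{i,a}\in G$, called *letters*, put
$$[w]=x_{1,w_1}\cdots x_{d,w_d},\qquad [u]=[u_1]\cdots[u_k]\quad(u\in\mathcal W^k).$$

Let $\Sigma=\{0,1\}\times\mathbb F_3\times\mathbb F_3$, and call its three coordinates *registers*. A $\Sigma\times\Sigma$ matrix $U$ over $\mathbb C[G]$ acts by convolution on functions on $\Sigma\times G$. Call $U$ *$M$-flat* if
$$\|U\|_{1\to1}\le M\quad\text{and}\quad\|U\|_{2\to2}\le\sqrt M .$$
Flatness constants multiply under products. By Riesz–Thorin, $\|U\|_{p\to p}\le M^{1/p}$. We use three kinds of matrix.

- **Drawing** position $i$ in a register $\rho$ with the same alphabet, of size $m$. Here $U(s,s')=e^{2\pi\mathrm i s_\rho s'_\rho/m}\delta_{x_{i,s'_\rho}}$ if $s,s'$ agree outside $\rho$, and $U(s,s')=0$ otherwise. This is a Fourier matrix times a diagonal matrix of translations, so it is $m$-flat.
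- **Writing** position $i$ from register $\rho$. This is the diagonal matrix with entries $\delta_{x_{i,s_\rho}}$, which is $1$-flat.
- **Permuting** $\Sigma$. Permutation matrices are $1$-flat.

Say that $U$ *realises* $\mathcal C\subseteq\mathcal W$ if it is $|\mathcal C|$-flat and there are maps $\chi:\Sigma\times\mathcal C\to\Sigma$ and $\epsilon:\Sigma\times\mathcal C\to\mathbb T$ such that
$$U(s,s')=\sum_{w\in\mathcal C:\ \chi(s,w)=s'}\epsilon(s,w)\,\delta_{[w]} .$$
Fix $s_0\in\Sigma$. For any matrix $T$, put $h(T)=\sum_{s'}T(s_0,s')$, so that $\|\lambda(h(T))\|\le18\|T\|_{p\to p}$. If $U$ realises $\mathcal C$, then
$$h(U^k)=\sum_{u\in\mathcal C^k}\epsilon_u\delta_{[u]},\qquad|\epsilon_u|=1. \tag{4.1}$$

Drawing every position in turn realises $\mathcal W$. So, if $w\mapsto[w]$ is injective, (U) gives
$$\|\lambda(1_{[\mathcal W]})\|\le K|\mathcal W|^{1/p}. \tag{4.2}$$

### 4.2 Reduction to small centralisers

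Fix $d_0$ with $2^{d_0-1}>K2^{d_0/p}$, and put $\beta=4^{d_0}$.

**Lemma 3.** *$G$ is discrete, and every finite or abelian subgroup has at most $\beta$ elements.*

*Proof.* In any subset of $G$ with more than $\beta$ elements, we can choose $x_1,\dots,x_{d_0}$ so that $E_i=\{e,x_1\}\cdots\{e,x_i\}$ has $2^i$ elements for each $i$. Indeed, take $x_i\notin E_{i-1}^{-1}E_{i-1}$, with $E_0=\{e\}$.

If $G$ is not discrete, fix a unit vector $\xi\in L^p(G)$ and choose the $x_i$ very close to $e$. If $G$ is discrete and has a finite or abelian subgroup with more than $\beta$ elements, choose the $x_i$ there, and let $\xi$ be the normalised indicator of a Følner set.

In both cases we can arrange that $\|\lambda(\delta_g)\xi-\xi\|\le1/2$ for all $g\in E_{d_0}$. Then $\|\lambda(1_{E_{d_0}})\|\ge2^{d_0-1}$, contradicting (4.2). ∎

Among the abelian subgroups with infinite centraliser, choose a maximal one $Z$. This is possible by Lemma 3, since the trivial subgroup qualifies. Let $H$ be its centraliser. Then $H$ is infinite, $Z$ is central in $H$, and $|Z|\le\beta$.

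For $a\in H\setminus Z$, the group $\langle Z,a\rangle$ is abelian and strictly contains $Z$. Its centraliser $C_H(a)$ is therefore finite, so $|C_H(a)|\le\beta$. We write $\equiv$ for equality in $H/Z$.

**Lemma 4.** *Let $\xi_1,\dots,\xi_n$ be independent random elements of $H$, each taking any given value with probability at most $\gamma$. Let $\tau$ be a self-map of $\{1,\dots,n\}$, and let $c_j,c'_j\in H$. Unless $\tau=\mathrm{id}$ and $c_j\equiv c_j'$ for all $j$,*
$$\mathbb P\big(c_0\xi_1c_1\cdots\xi_nc_n\equiv c'_0\xi_{\tau(1)}c'_1\cdots\xi_{\tau(n)}c'_n\big)\le2\beta^2\gamma .$$

*Proof.* If $\tau$ is not onto, some variable occurs exactly once in the equation. Given the others, it has at most $\beta$ admissible values, and we are done.

Now let $\tau$ be a permutation. As long as $\tau(1)=1$ and $c_0\equiv c'_0$, cancel the first constant and the first variable, and renumber. If no variable remains, the equation is false. Otherwise it reads
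$$c_0\xi_1b\equiv a'\xi_1b',$$
where $a',b,b'$ do not involve $\xi_1$. Put $a=a'^{-1}c_0$.

If $\tau(1)=1$, then $a\notin Z$. If $\tau(1)\ne1$, then $a'$ contains $\xi_{\tau(1)}$ exactly once, so $\mathbb P(a\in Z)\le\beta\gamma$.

When $a\notin Z$, the equation $\xi_1^{-1}a\xi_1\equiv b'b^{-1}$ confines $\xi_1$ to at most $\beta$ cosets of $C_H(a)$, hence to at most $\beta^2$ values. The total probability is at most $(\beta+\beta^2)\gamma$. ∎

For any word length and alphabets, we can choose letters in $H$ with the following property.

> **(G)** If $i_1,\dots,i_k$ are distinct positions, in any order, and $x_{i_1,a_1}\cdots x_{i_k,a_k}\equiv x_{i_1,a'_1}\cdots x_{i_k,a'_k}$, then $a_j=a'_j$ for all $j$.

To see this, choose the letters independently and uniformly from a large finite set $F\subseteq H$. Each of the finitely many forbidden relations contains some letter exactly once, so it has probability at most $\beta/|F|$.

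### 4.3 A code with mostly distinct products

**Proposition 5.** *For every $n\ge2$, there are letters and a realisable set $\mathcal C$, of size $M\ge9$, with the following property. At least $\frac34M^n$ tuples $u\in\mathcal C^n$ satisfy $[v]\ne[u]$ for all $v\in\mathcal C^n\setminus\{u\}$.*

*Proof.* Choose positive integers $D$ and $q$ with
$$K^{np}D^{1-p}\le\tfrac1{16},\qquad D3^{-q}\le\tfrac1{16}.$$
Put $L=n(q+1)+1$ and $R=qL+2$. These numbers stay fixed while a further integer $\ell$ tends to infinity.

**The code.** Let $\mathcal W$ consist of the words
$$w=(b_1,t_1,\dots,b_R,t_R),\qquad b_r\in\{0,1\}^\ell,\quad t_r\in\mathbb F_3 .$$
Fix letters satisfying (G). For $3\le r\le R$, define the *window*
$$w^{(r)}=(b_{r-1},t_{r-1},b_r)\in\mathbb F_3^{2\ell+1}.$$
Given affine functions $\alpha_r:\mathbb F_3^{2\ell+1}\to\mathbb F_3$, put
$$\mathcal C_\alpha=\{w\in\mathcal W:\ t_r=t_{r-2}+\alpha_r(w^{(r)})\ \text{ for }3\le r\le R\}.$$
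The bits and $t_1,t_2$ are free, so $|\mathcal C_\alpha|=M=9\cdot2^{\ell R}=3^{2-R}|\mathcal W|$.

The set $\mathcal C_\alpha$ is realisable. Go through the positions from left to right. Draw the bits in the bit register. Use one trit register for odd $r$ and the other for even $r$, and draw $t_1,t_2$ in them.

The symbols strictly between $t_{r-2}$ and $t_r$ are exactly those of $w^{(r)}$, and none of them uses the register of $t_{r-2}$. Immediately after each is produced, add its contribution to $\alpha_r$ to that register. This is a permutation of $\Sigma$. Finally add the constant term of $\alpha_r$ and write $t_r$. The product of all these matrices is $M$-flat. From each initial state, its paths correspond bijectively to the words of $\mathcal C_\alpha$.

**The random model.** Choose the $\alpha_r$ independently and uniformly, and then choose $u$ uniformly in $\mathcal C_\alpha^n$. Call $v\in\mathcal W^n$ a *rival* of $u$ if $v\ne u$ and $[v]=[u]$. It suffices to show that $u$ has a rival in $\mathcal C_\alpha^n$ with probability at most $1/4$.

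Call $u\in\mathcal W^n$ *rich* if, for each $r$, every vector of $\{0,1\}^n$ is a column of the matrix with rows $b_r(u_1),\dots,b_r(u_n)$. The bits of our random $u$ are independent and uniform, so $u$ is rich with probability $1-o(1)$.

For a fixed rich tuple, the windows $u_1^{(r)},\dots,u_n^{(r)}$ are linearly independent for each $r$. A uniform affine function takes independent uniform values at affinely independent points. So this tuple is chosen with probability
$$3^{-n(R-2)}M^{-n}=|\mathcal W|^{-n}. \tag{4.3}$$
Conditionally on $u$, the $\alpha_r$ remain independent, and each is uniform subject to its $n$ prescribed values.

**There are few rivals.** Let $m(u)=|\{v\in\mathcal W^n:[v]=[u]\}|$. By (4.2),
$$\sum_{u\in\mathcal W^n}m(u)^{p-1}=\|\lambda(1_{[\mathcal W]})^n\delta_e\|_p^p\le K^{np}|\mathcal W|^n .$$
By (4.3) and Markov's inequality, the probability that $u$ is rich and $m(u)>D$ is at most $1/16$.

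**Rivals with many new windows fail the checks.** Let $u$ be rich and $v\in\mathcal W^n$. Call $r\in\{3,\dots,R\}$ *new* if some window $v_j^{(r)}$ is not among $u_1^{(r)},\dots,u_n^{(r)}$.

Such a window lies outside the affine span of the $u_i^{(r)}$. Indeed, suppose that $v_j^{(r)}=\sum\mu_iu_i^{(r)}$ with $\sum\mu_i=1$. By richness, $\sum\mu_iz_i\in\{0,1\}\subset\mathbb F_3$ for all $z\in\{0,1\}^n$. Unit vectors give $\mu_i\in\{0,1\}$, and two non-zero coefficients would produce the value $2$. So exactly one $\mu_i$ is non-zero, and $v_j^{(r)}=u_i^{(r)}$.

Given $u$, the value of $\alpha_r$ at such a window is therefore uniform. Thus a given $v$ with at least $q$ new indices lies in $\mathcal C_\alpha^n$ with conditional probability at most $3^{-q}$. The probability that $u$ is rich, that $m(u)\le D$, and that some rival of this kind lies in $\mathcal C_\alpha^n$ is at most $D3^{-q}\le1/16$.

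**Rivals with few new windows rarely exist.** Suppose that $u$ is rich and $v$ has fewer than $q$ new indices. Since $R-2=qL$, some interval $I=\{r_0,\dots,r_1\}\subseteq\{3,\dots,R\}$ of length $L$ contains no new index.

Consecutive windows share a block $b_r$, on which the $u_i$ are pairwise distinct. Hence there is a single map $\tau$ with $v_j^{(r)}=u_{\tau(j)}^{(r)}$ for all $j$ and all $r\in I$. Let $J$ be the interval of positions from the start of $b_{r_0}$ to the end of $b_{r_1}$. Then $v_j|_J=u_{\tau(j)}|_J$.

So $v$ is obtained from $u$ by a *description* consisting of:

- the interval $I$ and the map $\tau$;
- the trits of $v$ outside $J$;
- a set of at most $q+1$ indices $r\notin I$ (namely $1$, $2$ and the new indices), together with the blocks $b_r(v_j)$ for these $r$;
- for every other $r\notin I$ and every $j$, an index $i$ with $b_r(v_j)=b_r(u_i)$.

There are at most $c\,2^{\ell n(q+1)}$ descriptions, where $c$ is independent of $\ell$. Each defines a map $\Delta:\mathcal W^n\to\mathcal W^n$. The part of $\Delta(u)$ outside $J$ depends only on the part of $u$ outside $J$.

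Fix a description. Let $u$ now be uniform on $\mathcal W^n$, and condition on its entries outside $J$. Let $\xi_j$ be the product of the letters of $u_j$ over $J$. The $\xi_j$ are independent, and by (G) each takes any value with probability at most $2^{-\ell L}$.

The equation $[u]=[\Delta(u)]$ has the form in Lemma 4. The constant $c_j$ is the product of the letters of $u_j$ after $J$, followed by those of $u_{j+1}$ before $J$; the missing factor is omitted when $j=0$ or $j=n$. The constant $c_j'$ is formed from $\Delta(u)$ in the same way.

The positions occurring in $c_j$ are distinct. So in the exceptional case of Lemma 4, property (G) forces $\Delta(u)=u$. Hence
$$\mathbb P\big(\Delta(u)\text{ is a rival of }u\big)\le2\beta^22^{-\ell L}.$$
Summing over descriptions gives at most $2\beta^2c\,2^{-\ell}$. By (4.3), this also bounds the probability, in our random model, that $u$ is rich and has a rival with fewer than $q$ new indices.

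Altogether, $u$ has a rival in $\mathcal C_\alpha^n$ with probability at most $1/8+o(1)$. For large $\ell$, some $\alpha$ therefore has the required property. ∎

### 4.4 The contradiction

Let $n\ge2$ be a power of $2$. Take $\mathcal C$ from Proposition 5, realised by $U$. For $1\le k\le n$, call $u\in\mathcal C^k$ *good* if no other tuple in $\mathcal C\cup\dots\cup\mathcal C^k$ has the same product.

There are at most $2M^{n-1}\le M^n/4$ tuples of length less than $n$. So at least $M^n/2$ tuples of length $n$ are good. Non-empty prefixes and suffixes of good tuples are good. Hence at least $M^k/2$ tuples of each length $k\le n$ are good.

Let $E_k$ be the set of products of good $k$-tuples. These sets are pairwise disjoint, and $M^k/2\le|E_k|\le M^k$. Put
$$f=\sum_{k=1}^nM^{-k/p}1_{E_k},\qquad\text{so that}\qquad\|f\|_p\le n^{1/p}.$$
Test functions of this shape appear in Saeki's work on the $L^p$-conjecture [Sa].

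**Lower bound.** Cutting a good $k$-tuple at each of its $k-1$ interior places shows that $f*f\ge(k-1)M^{-k/p}$ on $E_k$. Thus
$$\|f*f\|_p^p\ge\frac12\sum_{k=1}^n(k-1)^p\ge\frac{(n-1)^{p+1}}{2(p+1)}. \tag{4.4}$$

**Upper bound.** Take a Rudin–Shapiro polynomial $P(z)=\sum_{k=1}^na_kz^k$, with $a_k=\pm1$ and $|P|\le\sqrt{2n}$ on the closed unit disc [R]. For $\zeta\in\mathbb T$, consider the bounded analytic family
$$T_\zeta(z)=P(\zeta M^{-z}U),\qquad \tfrac12\le\operatorname{Re}z\le1 .$$
On $\operatorname{Re}z=1$, its norm on $\ell^1$ is at most $n$. On $\operatorname{Re}z=1/2$, its norm on $\ell^2$ is at most $\sqrt{2n}$, by von Neumann's inequality. Stein's interpolation theorem [St] gives
$$\|T_\zeta(1/p)\|_{p\to p}\le\sqrt2\,n^{1/p}.$$

Put $F_\zeta=h(T_\zeta(1/p))=\sum_ka_k\zeta^kM^{-k/p}h(U^k)$. By (U),
$$\|\lambda(|F_\zeta|)\|\le\sqrt2Kn^{1/p}.$$
By (4.1), $|h(U^k)|=1$ on $E_k$. The modulus of a Fourier coefficient is at most the $L^1$-norm, so
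$$f(g)\le\int_{\mathbb T}|F_\zeta(g)|\,d\zeta\qquad(g\in G),$$
where $d\zeta$ is normalised Haar measure. By positivity, $\|\lambda(f)\|\le\sqrt2Kn^{1/p}$. Consequently
$$\|f*f\|_p^p\le(\sqrt2K)^p\,n^2 .$$
Since $p>1$ and $K$ is independent of $n$, this contradicts (4.4) for large $n$. Theorem D follows. ∎

**Remark.** The proof shows that (U) fails for every infinite locally compact group and every $1<p<\infty$. For discrete $G$, this strengthens the theorem that $\ell^p(G)$ is not closed under convolution [Sa]. Indeed, closure would make $\|\lambda(f)\|$ equivalent to $\|f\|_p$, which implies (U).
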